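\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\Po{\operatorname{Po}}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}

\title{Asymptotic distribution of highly protected nodes\\ and extreme depths in random split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A node is $k$-protected if every leaf below it is at distance at least $k$. We count these nodes in a random $m$-ary search tree with $n$ keys, allowing $k$ to depend on $n$ in any way. Their limiting density is asymptotic to $\kappa k^{3/(2\theta)}\rho^{-k}$, with explicit $\rho$ and $\theta$; the exponential rate was open even for binary search trees. For $m\le26$ their number is asymptotically normal if and only if its mean tends to infinity.

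These results extend to a large class of split trees. For these trees we also find the asymptotic distributions of the height, the saturation level and the distance from the root to the nearest leaf. The main tool is a stability theorem for the recursion that describes the maximum of a branching random walk.
\end{abstract}

\section{Introduction}

The \emph{rank} of a node in a rooted tree is its distance to the nearest leaf among its descendants, and the node is \emph{$k$-protected} if its rank is at least $k$. For fixed $k$, such nodes have been counted in several kinds of random search trees, see e.g.\ \cite{Bona,BP,DJ,HJ,HJfringe,HJsurvey,HJS,MW}.

Here we treat all $k\ge2$ at once. Let $Z_{n,k}$ be the number of $k$-protected nodes in the random tree with $n$ keys, and let
\[
P_k:=\lim_{n\to\infty}\E Z_{n,k}/n .
\]
(The existence of the limit is also part of the proof below.) Our first main result is the following.

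\begin{thm}\label{Tmary}
Consider the random $m$-ary search tree, $m\ge2$. Let
\[
\rho:=\min_{0<t<1}\Bigl(\frac{m!}{(1-t)(2-t)\cdots(m-1-t)}\Bigr)^{1/t},
\]
and let $\theta$ be the point where the minimum is attained.
\begin{itemize}
\item[(i)] There is a constant $\kappa\in(0,\infty)$ such that
\[
P_k\sim\kappa\,k^{3/(2\theta)}\rho^{-k},\qquad k\to\infty .
\]
\end{itemize}
Now let $n\to\infty$ and let $k=k(n)\ge2$ be arbitrary.
\begin{itemize}
\item[(ii)] If $nP_k\to\infty$, then $Z_{n,k}/(nP_k)\to1$ in $L^2$.
\item[(iii)] If $nP_k\to y\in[0,\infty)$, then $Z_{n,k}$ converges in distribution, with all moments, to an integer-valued random variable whose law depends on the sequence $k(n)$ only through $y$. This variable is $0$ if $y=0$, and has unbounded support otherwise.
\item[(iv)] If $nP_k\to\infty$ and $m\le26$, then $\Var Z_{n,k}$ is of exact order $nP_k$, and
\[
\frac{Z_{n,k}-nP_k}{\sqrt{\Var Z_{n,k}}}\overset{d}{\longrightarrow}\mathcal N(0,1).
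\]
\end{itemize}
\end{thm}

Thus, for $m\le26$, $Z_{n,k}$ is asymptotically normal exactly when
\[
\log_\rho n+\tfrac{3}{2\theta}\log_\rho\log n-k\to\infty .
\]

For $k=2$, asymptotic normality was proved by Mahmoud and Ward \cite{MW} for $m=2$, and by Holmgren and Janson \cite{HJ} for $m=3$. The case $m\le26$ was conjectured in \cite{HJ} and proved by Holmgren, Janson and \v Sileikis \cite{HJS}. Binary search trees with any fixed $k$ are treated in \cite{HJfringe}, and fringe subtrees of general split trees in \cite{HIJ}. For the existence of $P_k$, see \cite{Bona,DJ} for $m=2$ and \cite{HJsurvey} for general $m$.

B\'ona and Pittel \cite{BP} showed for $m=2$ that $P_k$ decays exponentially. Their bounds are roughly $\rho^{-k}$ from below and $3^{-k}$ from above, and they left the true rate open. Theorem~\ref{Tmary}(i) gives in this case
\[
P_k\sim\kappa\,k^{2.393\ldots}\,(14.56\ldots)^{-k}.
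\]

The P\'olya urns in \cite{HJ,HJS} describe a bounded part of the fringe, so they are not suited to growing $k$. We use branching random walks instead, and the method applies to the split trees of Devroye \cite{Dsplit}. In such a tree the keys are distributed among $b$ subtrees according to a random probability vector $V=(V_1,\dots,V_b)$. We consider split trees in which every node stores at least one key; see Section~\ref{SSsplit}. Let
\[
\Lambda(t):=\E\sum_{i=1}^bV_i^t,
\]
and consider the equation
\begin{equation}\label{crit}
t\Lambda'(t)/\Lambda(t)=\log\Lambda(t).
\end{equation}
We use the following assumptions.
\begin{itemize}
\item[(A1)] Each $V_i$ has a continuous distribution.
\item[(A2)] Equation \eqref{crit} has a negative root $-\theta$ in the interior of $\{t:\Lambda(t)<\infty\}$.
\end{itemize}
Under (A1), equation \eqref{crit} has a unique positive root $\tau$, and $\tau>1$. Define, for $k\ge1$,
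\begin{align*}
\rho&:=\Lambda(-\theta)^{1/\theta},& n_k&:=\rho^k\,k^{-3/(2\theta)},\\
\rho_+&:=\Lambda(\tau)^{-1/\tau},& n_k^+&:=\rho_+^k\,k^{3/(2\tau)}.
\end{align*}
Both $\rho$ and $\rho_+$ exceed $1$. Let $H_n$ be the height of the tree, $R_n$ the rank of its root, and $G_n$ its saturation level, that is, the number of levels at which all possible nodes are present. Our second main result describes these three extreme depths.

\begin{thm}\label{Text}
Consider a split tree satisfying \textup{(A1)}, and let $n\to\infty$.
\begin{itemize}
\item[(i)] There are a random variable $D_+\in(0,\infty)$ and a constant $c_H\in(0,\infty)$ such that, uniformly in $k\ge1$,
\[
\P(H_n<k)=\E\exp\bigl(-c_HD_+(n/n_k^+)^{\tau}\bigr)+o(1).
\]
\item[(ii)] If also \textup{(A2)} holds, there are a random variable $D_-\in(0,\infty)$ and a constant $c_R\in(0,\infty)$ such that, uniformly in $k\ge1$,
\[
\P(R_n\ge k)=F(n/n_k)+o(1),\qquad F(x):=\E\exp\bigl(-c_RD_-x^{-\theta}\bigr).
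\]
The same holds for $G_n$, with a constant $c_G\in(0,\infty)$ in place of $c_R$.
\item[(iii)] The variables $H_n-\log_{\rho_+}n+\frac3{2\tau}\log_{\rho_+}\log n$ have exponentially decreasing tails, uniformly in $n\ge2$. Under \textup{(A2)}, so do $R_n-\log_\rho n-\frac3{2\theta}\log_\rho\log n$ and the same expression with $G_n$. In particular, the three variances are bounded.
\end{itemize}
\end{thm}

The use of branching random walks for heights goes back to Devroye \cite{Dbst}, and the first-order term for split trees is in \cite{Dsplit,BD}. For binary search trees, the second-order term of the height is due to Reed \cite{Reed}, and the bounded variance to Reed and Drmota \cite{Reed,Drmota}. See also Corre \cite{Corre} for the distribution and Roberts \cite{Roberts} for the saturation level. Chauvin and Drmota \cite{CD} approximated the height distribution of $m$-ary search trees by a travelling wave with an implicitly defined centring. These finer results use exact embeddings or differential equations that are special to the models. For general split trees, for example quadtrees, we know of no earlier version of Theorem~\ref{Text}.

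Theorem~\ref{Tmary} also holds for split trees, see Theorem~\ref{Tsplit} below.

\subsection{Protected nodes in split trees described by branching random walks}

Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on the model and on exponents that have been fixed, but never on $n$, $k$ or $j$. We write $|u|$ for the depth of a node $u$, and $w\preceq u$ if $w$ is $u$ or an ancestor of $u$.

\subsubsection{A branching random walk}\label{SSbrw}

Let $(\xi_1,\dots,\xi_b)$ be a real random vector whose coordinates have continuous distributions. Attach independent copies to the nodes of the infinite $b$-ary tree, and use them as weights on the edges to the children. Let $S_u$ be the sum of the weights on the path from the root to $u$, and let $M_k:=\max_{|u|=k}S_u$. Suppose that
\[
\psi(t):=\log\E\sum_ie^{t\xi_i}
\]
is finite in a neighbourhood of some $\vt>0$ with $\vt\psi'(\vt)=\psi(\vt)$. Put $v:=\psi'(\vt)$, so that $t\mapsto tv$ is the tangent at $\vt$ of the strictly convex function $\psi$. Put also
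\[
a_0:=0,\qquad a_k:=vk-\tfrac3{2\vt}\log k .
\]
Then
\begin{equation}\label{aincr}
vj-\tfrac3{2\vt}\log(j+1)\le a_k-a_{k-j}\le vj,\qquad 0\le j\le k .
\end{equation}
The centring $a_k$ was found in \cite{ABR,HuShi}. We use the following sharper results.

\begin{thm}[{A\"id\'ekon \cite[Theorem 1.1 and Corollary 3.4]{Aidekon}, Madaule \cite[Theorem 1.1]{Madaule}}]\label{Tbrw}
\leavevmode
\begin{itemize}
\item[(i)] $M_k-a_k$ converges in distribution, and $\P(M_k\ge a_k+y)\le C(1+y)e^{-\vt y}$ for all $k\ge1$ and $y\ge0$.
\item[(ii)] The point process $\{S_u-a_k:|u|=k\}$ converges in distribution, in the vague topology. The limit is a Poisson process with intensity $ce^{-\vt x}dx$, with i.i.d.\ clusters attached to its points, translated by $\vt^{-1}\log D$. Here $D\in(0,\infty)$ is independent of the rest and is distributed as the limit of the derivative martingale. \qed
\end{itemize}
\end{thm}

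The cited papers use the positions $\psi(\vt)|u|-\vt S_u$. Their moment conditions hold because $b$ is finite and $\psi$ is finite near $\vt$. We need only the following consequence of (ii) and the exponential formula for Poisson processes. If $h:\R\to[0,1]$ is continuous with compact support, there is $c(h)\in[0,\infty]$ such that, whenever $y_k\to y\in\R$,
\begin{equation}\label{madaule}
\E\prod_{|u|=k}\bigl(1-h(a_k+y_k-S_u)\bigr)\to\E\exp\bigl(-c(h)De^{-\vt y}\bigr).
\end{equation}

\subsubsection{Split trees}\label{SSsplit}

Fix the vector $V$, and integers $b\ge2$, $1\le s_0\le s$ and $s_1\ge0$ with $s_0+bs_1\le s+1$. The tree $T_0$ is empty, and for $1\le n\le s$ the tree $T_n$ is a single leaf. For $n>s$ the root keeps $s_0$ keys and gives $s_1$ keys to each of its $b$ subtrees. Given $V$, each remaining key goes to subtree $i$ with probability $V_i$, independently of the others. Given the resulting sizes $N_1,\dots,N_b$, the subtrees are independent copies of $T_{N_1},\dots,T_{N_b}$.

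Since $s_0\ge1$, we have $\sum_iN_i\le n-1$, and $T_n$ has at most $n$ nodes. The $m$-ary search tree is the case $b=m$, $s=s_0=m-1$, $s_1=0$, with $V$ uniform on the simplex.

We assume (A1) from now on, so $0<V_i<1$ a.s. To see that $\tau$ exists, let $p$ be the essential supremum of $\max_iV_i$. Since $V_i$ has no atom at $p$, the function $t^{-1}\log\Lambda(t)$ is below its limit $\log p$ for large $t$. It is non-negative on $(0,1]$, so it has a minimum at some $\tau>1$, and this point solves \eqref{crit}. Uniqueness of the root on each half-line follows from strict convexity of $\log\Lambda$.

Give each node of the infinite $b$-ary tree an independent copy of $V$, and let $L_u$ be the product of the corresponding coordinates along the path to $u$. Define
\[
\mu:=\E\sum_iV_i\log(1/V_i),\qquad \nu:=\E\sum_u\delta_{\log(1/L_u)} .
\]
Then $e^{-y}\nu(dy)$ is the renewal measure of a non-lattice distribution with mean $\mu$. For the normal limit law we need one more assumption, of the type used by Janson and Neininger \cite{JN}.
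\begin{itemize}
\item[(A3)] On $[0,\infty)$ we have $\nu(dy)=\mu^{-1}e^y\,dy+\nu_0(dy)$, where $\int e^{-\sigma y}|\nu_0|(dy)<\infty$ for some $\sigma\in(0,\frac12)$.
\end{itemize}

\begin{thm}\label{Tsplit}
For every split tree satisfying \textup{(A1)} and \textup{(A2)}, the limits $P_k$, $k\ge2$, exist and are positive, and parts \textup{(i)--(iii)} of Theorem~\ref{Tmary} hold, with
\begin{equation}\label{kappa}
\kappa=\frac1\mu\int_0^\infty\frac{F(x)}{x^2}\,dx .
\end{equation}
Part \textup{(iv)} holds with \textup{(A3)} in place of the condition $m\le26$.
\end{thm}

\subsubsection{Split trees and branching random walks}\label{SScouple}

We construct all the trees $T_n$ together. Given the split vectors, give each node an infinite sequence of independent \emph{choices} in $\{1,\dots,b\}$, distributed according to its split vector. At the root put $N_u=B_u=n$. For the $i$th child $ui$ of $u$, let $B_{ui}$ be the number of $i$'s among the first $B_u$ choices at $u$. Let $N_{ui}=0$ if $N_u\le s$. Otherwise, let $N_{ui}$ be $s_1$ plus the number of $i$'s among the first $N_u-s_0-bs_1$ choices at $u$. The nodes with $N_u\ge1$ form $T_n$, and we write $T^u$ for its subtree rooted at $u$.

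Let $\mathcal V$ denote the family of all split vectors. Given $\mathcal V$, we have $B_u\sim\Bin(n,L_u)$. The numbers $d_u:=\E(|N_u-B_u|\mid\mathcal V)$ satisfy $d_{ui}\le(L_{ui}/L_u)d_u+C$, and therefore
\begin{equation}\label{NB}
\E\bigl(|N_u-B_u|\bigm|\mathcal V\bigr)\le C\sum_{w\preceq u}\frac{L_u}{L_w}\le C(|u|+1).
\end{equation}
Comparisons of this kind are standard, see \cite{Dsplit,Holmgren}.

Two branching random walks are relevant.
\begin{itemize}
\item The \emph{light walk} has $\xi_i=-\log V_i$. Under (A2) it has $\vt=\theta$, $v=\log\rho$ and $a_k=\log n_k$. We write $D_-$ for its variable $D$.
\item The \emph{heavy walk} has $\xi_i=\log V_i$, $\vt=\tau$, $v=-\log\rho_+$ and $a_k=-\log n_k^+$. We write $D_+$ for its variable $D$.
\end{itemize}
The approximation $N_u\approx nL_u$ fails near the leaves, which is where the extreme depths are decided. Moreover, $R_n$ is not monotone in $n$, since a new key may create a leaf close to the root. We therefore compare recursions instead of trees. Section~\ref{Sstab} shows that the recursion for $M_k$ tolerates a certain kind of error, and Section~\ref{Sleaves} shows that the errors in a split tree are of that kind. Protected nodes are counted in Sections~\ref{Scount} and~\ref{Snormal}, and the assumptions are verified in Section~\ref{Sex}.

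\section{Perturbed recursions and branching random walks}\label{Sstab}

In this section we consider the general walk of Section~\ref{SSbrw}. Let
\[
W_k(\beta):=\sum_{|u|=k}e^{\beta(S_u-a_k)} .
\]
These sums are studied in detail in \cite{Madaule}. We give a short proof of the bound that we need.

\begin{lemma}\label{LW}
For every $\beta>\vt$ there is $\eps\in(0,1)$ such that $\sup_k\E W_k(\beta)^\eps<\infty$.
\end{lemma}

\begin{proof}
Choose $\vt<t<\beta'<\beta$ with $t\le2\vt$ and $\psi(t)<\infty$. Put $p:=t/\vt$ and $\delta:=\psi(t)-tv>0$. Consider the martingale $Y_j:=\sum_{|u|=j}e^{\vt(S_u-vj)}$. Given the first $j$ generations, $Y_{j+1}-Y_j$ is a sum of independent centred terms. The von Bahr--Esseen inequality \cite{vBE} gives $\E|Y_{j+1}-Y_j|^p\le Ce^{\delta j}$, and hence $\|Y_j\|_p\le Ce^{\delta j/p}$. By H\"older's inequality,
\[
e^{\delta j}=\E\sum_{|u|=j}e^{t(S_u-vj)}
\le\E\bigl(e^{(t-\vt)(M_j-vj)}Y_j\bigr)
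\le\bigl(\E e^{t(M_j-vj)}\bigr)^{1-1/p}\|Y_j\|_p .
\]
Thus $\E e^{t(M_j-vj)}\to\infty$. Since $t<\beta'$, there must exist $j\ge1$ and $d>0$ with $\P(M_j\ge vj+d)\ge e^{-\beta'd}$. Fix these. By iteration,
\begin{equation}\label{iter}
\P(M_{\ell j}\ge v\ell j+\ell d)\ge e^{-\beta'\ell d},\qquad\ell\ge0 .
\end{equation}

Choose $\eta>0$ with $\beta(d-\eta)>\beta'd$. Let $k\ge1$ and $y\ge0$. For $\ell\ge0$, let $E_\ell$ be the event that at least $e^{\beta'\ell d}$ nodes at depth $k$ have $S_u\ge a_k+y-\ell(d-\eta)$. By \eqref{iter} and \eqref{aincr}, given $E_\ell$ we have $M_{k+\ell j}\ge a_{k+\ell j}+y+\eta\ell$ with probability at least $1-e^{-1}$. Theorem~\ref{Tbrw}(i) then yields $\P(E_\ell)\le Ce^{-\vt(y+\eta\ell)/2}$. If no $E_\ell$ occurs, then
\[
W_k(\beta)\le\sum_{\ell\ge1}e^{\beta'\ell d}\,e^{\beta y-\beta(\ell-1)(d-\eta)}\le Ce^{\beta y}.
\]
Hence $\P(W_k(\beta)>Ce^{\beta y})\le Ce^{-\vt y/2}$, and any $\eps<\vt/(2\beta)$ will do.
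\end{proof}

For $f:\R\to[0,1]$ define
\[
Qf(x):=1-\E\prod_{i=1}^b\bigl(1-f(x-\xi_i)\bigr).
\]
The functions $f_k(x)=\P(M_k>x)$ satisfy $f_k=Qf_{k-1}$. The next theorem allows an error of either sign at every step, and requires no monotonicity.

\begin{thm}\label{Tstab}
Let $f_k:\R\to[0,1]$, $k\ge0$, be continuous, with $f_0=0$. Suppose that for some $\beta>\vt$ with $\psi(\beta)<\infty$,
\begin{equation}\label{error}
|f_k(x)-Qf_{k-1}(x)|\le Ce^{-ck}e^{-\beta(x-vk)},\qquad k\ge1,\ x\in\R .
\end{equation}
Then
\begin{equation}\label{tail}
f_k(a_k+y)\le Ce^{-cy},\qquad k\ge1,\ y\in\R,
\end{equation}
and there is $c_*\in[0,\infty)$ such that, whenever $y_k\to y\in\R$,
\begin{equation}\label{wave}
f_k(a_k+y_k)\to1-\E\exp\bigl(-c_*De^{-\vt y}\bigr).
\end{equation}
\end{thm}

\begin{proof}
By the branching property, $Q^rf(x)=1-\E\prod_{|u|=r}(1-f(x-S_u))$. Suppose that $f$ and $g$ take values in $[0,1]$ and $|f(x)-g(x)|\le Ke^{-\beta x}$ for all $x$. Then Lemma~\ref{LW} gives
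\begin{equation}\label{contr}
|Q^rf(x)-Q^rg(x)|\le\E\min\bigl(1,Ke^{-\beta(x-a_r)}W_r(\beta)\bigr)
\le C\bigl(Ke^{-\beta(x-a_r)}\bigr)^\eps .
\end{equation}
Apply this with $f=f_j$, $g=Qf_{j-1}$, $r=k-j$ and $x=a_k+y$. By \eqref{error} and \eqref{aincr},
\[
Ke^{-\beta(x-a_r)}\le Ce^{-cj}(j+1)^{3\beta/(2\vt)}e^{-\beta y}.
\]
Summing over $J<j\le k$, we obtain
\begin{equation}\label{tele}
\bigl|f_k(a_k+y)-Q^{k-J}f_J(a_k+y)\bigr|\le Ce^{-cJ}e^{-\eps\beta y},\qquad0\le J\le k .
\end{equation}
The case $J=0$ is \eqref{tail}.

Now fix $J$. Since $Qf(x)\le\E\sum_if(x-\xi_i)$ and $\psi(\beta)<\infty$, induction and \eqref{error} show that $e^{\beta x}f_J(x)$ is bounded. Fix $\beta_1\in(\vt,\beta)$. Then $e^{\beta_1x}f_J(x)\to0$ as $x\to\pm\infty$. Hence there is a continuous $h_J:\R\to[0,1]$ with compact support such that
\[
|f_J(x)-h_J(x)|\le e^{-J}e^{-\beta_1(x-vJ)} .
\]
We have $a_k-a_{k-J}\to vJ$ as $k\to\infty$. Combine \eqref{tele}, the bound \eqref{contr} with $\beta_1$ in place of $\beta$, and \eqref{madaule}. With $c_J:=c(h_J)e^{-\vt vJ}$, this gives
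\[
\limsup_{k\to\infty}\bigl|f_k(a_k+y_k)-1+\E\exp(-c_JDe^{-\vt y})\bigr|\le C(y)e^{-cJ}.
\]
Let $J\to\infty$ along a subsequence such that $c_J\to c_*\in[0,\infty]$. Since $0<D<\infty$, \eqref{wave} follows. If $c_*=\infty$, the limit would be $1$ for every $y$, contradicting \eqref{tail}.
\end{proof}

The theorem allows $c_*=0$. We will exclude this with the following lemma.

\begin{lemma}\label{Lpath}
Suppose that the $\xi_i$ are a.s.\ all positive, or a.s.\ all negative. Let $u_k$ be the first node at depth $k$ with $S_{u_k}=M_k$. Then the variables
\[
\Xi_k:=\sum_{w\preceq u_k}e^{-|S_{u_k}-S_w|}
\]
form a tight sequence.
\end{lemma}

\begin{proof}
Let $\iota=\pm1$ be the common sign, which is also the sign of $v$. Take $\beta=\vt+\eta$, with $\eta\in(0,1)$ so small that
\[
\psi(\beta-\iota\eta)-\beta v=-\eta|v|+O(\eta^2)<0 .
\]
For $0\le j\le k$, let $w_j(u)$ be the ancestor of $u$ at depth $k-j$, and let
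\[
Y_j:=\sum_{|u|=k}\exp\bigl(\beta(S_u-a_k)-\eta|S_u-S_{w_j(u)}|\bigr).
\]
By \eqref{aincr}, the expectation of $Y_j$ given the first $k-j$ generations is
\[
W_{k-j}(\beta)\,e^{\beta(a_{k-j}-a_k)+j\psi(\beta-\iota\eta)}\le Ce^{-cj}W_{k-j}(\beta).
\]
Jensen's inequality and Lemma~\ref{LW} give $\E(\sum_jY_j)^\eps\le\sum_j\E Y_j^\eps\le C$. Finally, $e^{\beta(M_k-a_k)}\Xi_k^\eta\le\sum_jY_j$, and $M_k-a_k$ is tight.
\end{proof}

\section{The nearest and the farthest leaf in split trees}\label{Sleaves}

\subsection{Adding one key}\label{SSadd}

In the construction of Section~\ref{SScouple}, replacing $n$ by $n+1$ increases $N_u$ by one along a path from the root. We stop this path at its first node with $N_u\le s$ in $T_n$, and let $I_n$ be the depth of that node. Only the subtree rooted there can change its shape. This subtree has at most $s+1$ keys, so its height is at most $1$ both before and after the change.

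The sizes $X_0=n,X_1,\dots,X_{I_n}$ along the path, measured in $T_n$, form a strictly decreasing Markov chain with
\[
\E\bigl(g(X_1)\mid X_0=n\bigr)=\E\sum_iV_i\,g(N_i),\qquad n>s .
\]
Given the path up to a node of size $\ell$, the two subtrees rooted at that node form a copy of $(T_\ell,T_{\ell+1})$.

We will use the following binomial estimates. If $z\ge s+1$, $n=\lfloor z\rfloor$ and $\lambda=zV_i$, then
\begin{equation}\label{binom}
\E\bigl(|N_i-\lambda|\bigm|V\bigr)\le C(1+\lambda)^{1/2},\qquad
\P(N_i<\lambda/2\mid V)\le Ce^{-c\lambda}.
\end{equation}

\begin{lemma}\label{Lins}
Let $\eta>0$ and $\Lambda(t)<\infty$. For all $n,k\ge0$,
\begin{align*}
\P(I_n<k)&\le Ce^{\eta k}\Lambda(t)^k(n+1)^{t-1}\qquad\text{if }t<0,\\
\P(I_n\ge k)&\le Ce^{\eta k}\Lambda(t)^k(n+1)^{t-1}\qquad\text{if }t>1.
\end{align*}
\end{lemma}

\begin{proof}
Let $g(n):=(n+1)^{t-1}$ and $r(n):=\E(g(X_1)\mid X_0=n)/g(n)$. By \eqref{binom}, the ratio $\E(g(N_i)\mid V)/g(n)$ tends to $V_i^{t-1}$. It is bounded by $CV_i^{t-1}$ if $t<0$, and by $1$ if $t>1$. Hence $r(n)\to\Lambda(t)$.

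The chain visits each state at most once, so $\prod_{i<j}r(X_i)\le Ce^{\eta j}\Lambda(t)^j$ on $\{I_n\ge j\}$. The sequence $\mathbf1\{I_n\ge j\}\,g(X_j)/\prod_{i<j}r(X_i)$ is a supermartingale. Consequently,
\[
\E\bigl(g(X_j);\,I_n\ge j\bigr)\le Ce^{\eta j}\Lambda(t)^jg(n).
\]
If $t>1$, take $j=k$ and use $g\ge1$. If $t<0$, use $g(X_j)\ge g(s)$ on $\{I_n=j\}$ and sum over $j<k$, noting that $\Lambda(t)>1$.
\end{proof}

\subsection{The limit laws}

Let $U_0=0$, and for $k\ge1$ let $U_k(n)$ be one of the following three probabilities:
\begin{itemize}
\item[(R)] the probability that $T_n$ has a leaf at depth less than $k$;
\item[(G)] the probability that $G_n<k$, that is, $N_u=0$ for some $|u|<k$;
\item[(H)] the probability that $T_n$ has a node at depth $k$.
\end{itemize}
Extend $U_k$ to $[0,\infty)$ by linear interpolation. For $n>s$ and $k\ge1$, with $k\ge2$ in case (H),
\begin{equation}\label{Urec}
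U_k(n)=1-\E\prod_i\bigl(1-U_{k-1}(N_i)\bigr).
\end{equation}

\begin{lemma}\label{Lerr}
In cases \textup{(R)} and \textup{(G)}, under \textup{(A2)}, the functions $f_k(x)=U_k(e^x)$ satisfy \eqref{error} for the light walk. In case \textup{(H)}, the functions $f_k(x)=U_k(e^{-x})$ satisfy \eqref{error} for the heavy walk.
\end{lemma}

\begin{proof}
We must estimate
\[
e_k(z):=\Bigl|U_k(z)-1+\E\prod_i\bigl(1-U_{k-1}(zV_i)\bigr)\Bigr| .
\]
For $z\ge s+1$ and $n=\lfloor z\rfloor$, \eqref{Urec} gives
\begin{equation}\label{esplit}
e_k(z)\le|U_k(z)-U_k(n)|+\sum_i\E|U_{k-1}(N_i)-U_{k-1}(zV_i)| .
\end{equation}

\emph{Cases \textup{(R)} and \textup{(G)}.} Choose $\beta\in(\theta,\theta+\frac12]$ with $\Lambda(-\beta)<\infty$, and $0<\eta<(\beta-\theta)\log\rho$. Put $\Theta_k:=e^{\eta k}\rho^{\theta k}$. Adding a key can affect the event defining $U_k(n)$ only if $I_n<k$. By Lemma~\ref{Lins} with $t=-\theta$, the slopes of $U_k$ and $U_{k-1}$ at $z$ are at most $C\Theta_k(1+z)^{-1-\theta}$ in absolute value. Hence, by \eqref{binom},
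\[
\E\bigl(|U_{k-1}(N_i)-U_{k-1}(zV_i)|\bigm|V\bigr)\le C\Theta_k(1+zV_i)^{-\theta-1/2}\le C\Theta_k(zV_i)^{-\beta}.
\]
Thus $e_k(z)\le C\Theta_kz^{-\beta}$ by \eqref{esplit}. For $z<s+1$ this bound is trivial, since $e_k\le1\le\Theta_k$. As $\Theta_k=e^{-ck}\rho^{\beta k}$, we have \eqref{error}.

\emph{Case \textup{(H)}.} Now $v<0$. Take $\beta=\tau+\delta$ and $t=\tau+2\delta$, with $\delta\in(0,\frac12)$ so small that
\[
\log\Lambda(t)-\beta v=\delta v+O(\delta^2)<0 .
\]
Choose $\eta>0$ such that $\Theta_k:=e^{\eta k}\Lambda(t)^k\le e^{-ck}e^{\beta vk}$. It suffices to show that $e_k(z)\le C\Theta_kz^\beta$.

Every $U_k$ vanishes on $[0,1]$. This settles the case $k=1$ and the case $z\le1$. Let $k\ge2$ and $z>1$. Adding a key can affect the event defining $U_k(n)$ only if $I_n\ge k-1$. By Lemma~\ref{Lins}, the slopes of $U_k$ and $U_{k-1}$ on $[0,z]$ are at most $C\Theta_kz^{t-1}$. For $z<s+1$ this gives $e_k(z)\le C\Theta_k$ directly. For $z\ge s+1$, \eqref{esplit} and \eqref{binom} give $e_k(z)\le C\Theta_kz^{t-1/2}\le C\Theta_kz^\beta$.
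\end{proof}

\begin{proof}[Proof of Theorem~\ref{Text}(i) and (ii)]
By Lemma~\ref{Lerr}, Theorem~\ref{Tstab} applies in all three cases. The bound \eqref{tail} becomes
\begin{equation}\label{easy}
\P(R_n<k),\ \P(G_n<k)\le C(n_k/n)^c,\qquad\P(H_n\ge k)\le C(n/n_k^+)^c .
\end{equation}

We show that $c_*>0$. Let $K$ be large, and take $n=\lceil Kn_k\rceil$ for the light walk and $n=\lceil Kn_k^+\rceil$ for the heavy walk. Let $u=u_k$ be as in Lemma~\ref{Lpath}. For both walks, $\Xi_k=\sum_{w\preceq u}L_u/L_w$. By that lemma and the tightness of $M_k-a_k$, there is $K_0$, independent of $K$ and $k$, such that
\[
\Xi_k\le K_0\qquad\text{and}\qquad K/K_0\le nL_u\le KK_0
\]
with probability at least $3/4$. This event and the node $u$ are determined by $\mathcal V$. On the event, \eqref{NB} gives
\[
\E\bigl(|N_u-nL_u|\bigm|\mathcal V\bigr)\le CK_0+(nL_u)^{1/2}.
\]
If $K$ is large enough, Markov's inequality now shows that $1\le N_u\le K':=\lceil2KK_0\rceil$ with probability at least $1/2$. In that case $T_n$ has a node at depth $k$ and a leaf at depth less than $k+K'$. Hence $H_n\ge k$ and $G_n\le R_n+1\le k+K'$. Since $n_{k+j}/n_k\to\rho^j$ for fixed $j$, the limit in \eqref{wave} is not identically zero in any of the three cases. Thus $c_*>0$.

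It remains to check uniformity. Consider $R_n$ and any sequence $k(n)$. By passing to a subsequence, we may assume that $n/n_k\to x\in[0,\infty]$. If $0<x<\infty$ we use \eqref{wave}, and if $x=\infty$ we use \eqref{easy}. If $x=0$, let $\eps>0$ and let $k'$ be the first index with $n_{k'}\ge n/\eps$. For large $n$ we have $k'\le k$ and $n/n_{k'}\in[\eps/\rho,\eps]$. Hence
\[
\limsup\P(R_n\ge k)\le\limsup\P(R_n\ge k')\le F(\eps),
\]
which tends to $0$ with $\eps$. The same argument applies to $G_n$. For $H_n$ the two ends are interchanged: we use \eqref{easy} when $n/n_k^+\to0$, and monotonicity in $k$ when $n/n_k^+\to\infty$.
\end{proof}

\subsection{Small trees with a large rank}

Small fringe subtrees are much more numerous than large ones. We therefore need a strong bound on the probability that a small tree has a large rank. From now on, all statements about ranks and saturation levels assume (A2). Let
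\[
h_k(n):=\P(R_n\ge k),\qquad h_k(0):=0 .
\]

\begin{lemma}\label{Lsmall}
For every $A>0$ we have $h_k(n)\le C(n/n_k)^A$ for all $n,k\ge1$.
\end{lemma}

\begin{proof}
Let $\bar h_k(n):=\max_{\ell\le n}h_k(\ell)$. Note that $h_k(\ell)=0$ for $\ell\le\max(k,s)$. For larger $\ell$, the event $R_\ell\ge k$ requires every non-empty subtree of the root to have rank at least $k-1$. There is at least one non-empty subtree, and with probability tending to $1$ as $\ell\to\infty$ there are at least two. Hence, for some $\eps_k\to0$ not depending on $n$,
\begin{equation}\label{square}
\bar h_k(n)\le\bigl(\eps_k+\bar h_{k-1}(n)\bigr)\bar h_{k-1}(n).
\end{equation}

Put $\eta:=\rho^{-A}/2$. By Theorem~\ref{Text}(ii), and because $h_k(\ell)=0$ for $\ell\le k$, there are $k_0$ and $K$ such that $\bar h_k(n)\le\eta$ whenever $k\ge k_0$ and $n_k\ge Kn$. We may also assume $\eps_k\le\eta$ for $k\ge k_0$.

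Given $n$, let $k_1$ be the least $k\ge k_0$ with $n_k\ge Kn$. For $k\le k_1$ we have $n_k\le Cn$, so the claim is trivial. For $k>k_1$, \eqref{square} gives
\[
\bar h_k(n)\le\rho^{-A(k-k_1)}\le(n_{k_1}/n_k)^A\le C(n/n_k)^A. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Text}(iii)]
For $R_n$ and $G_n\le R_n+1$, both tails are bounded by \eqref{easy} and Lemma~\ref{Lsmall}. For $H_n$ it remains to bound $\P(H_n<k)$.

There are $K>1$ and $p>0$ such that, for all large $n$, some $N_i$ is always at least $n/K$, and two of the $N_i$ are at least $n/K$ with probability at least $p$. Let
\[
\pi_j:=\sup\{\P(H_n<k):\ k\ge1,\ n\ge K'K^jn_k^+\}.
\]
By part (i), $\pi_0\le1/2$ if $K'$ is large. If $H_n<k$, then all subtrees of the root have height less than $k$. Thus $\pi_{j+1}\le(1-p)\pi_j+p\pi_j^2\le(1-p/2)\pi_j$, and so $\P(H_n<k)\le C(n_k^+/n)^c$.

By \eqref{aincr}, these bounds decrease exponentially in the distance from $k$ to the first index with $n_k\ge n$, respectively $n_k^+\ge n$. These indices differ from the stated centrings by $O(1)$.
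\end{proof}

\section{The number of protected nodes in split trees}\label{Scount}

In this section and the next, $k\ge2$ and
\[
x:=n/n_k,\qquad g_1(n):=\E Z_{n,k},\qquad g_2(n):=\Var Z_{n,k}.
\]
We write $Z^u$ for the number of $k$-protected nodes in $T^u$. All estimates are uniform in $k$. Note that $\inf_kn_k>0$, and that for every $j\ge1$,
\begin{equation}\label{cut}
Z_{n,k}=\sum_{|u|=j}Z^u+O(b^j),\qquad\sum_{|u|=j}N_u=n+O(b^j),
\end{equation}
with deterministic error bounds.

\subsection{Preliminary estimates}

For $A>1$ let $q_A:=\sup_{n>s}\E\sum_i(N_i/n)^A$. The expectation is at most $(1-1/n)^A$, decreases in $A$, and tends to $\Lambda(A)$ as $n\to\infty$. Hence $q_A<1$, and $q_A\to0$ as $A\to\infty$. By iteration,
\begin{equation}\label{qA}
\E\sum_{|u|=j}N_u^A\le q_A^j\,n^A .
\end{equation}

\begin{lemma}\label{Lsizes}
\leavevmode
\begin{itemize}
\item[(i)] If $0\le\alpha<1$ and $|g(\ell)|\le\min\{(\ell/n_k)^2,(\ell/n_k)^\alpha\}$ for $1\le\ell\le n$, then $\E\sum_{u\in T_n}|g(N_u)|\le Cx$.
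\item[(ii)] There is a constant $K>1$ with the following property. For $1\le J\le n$, let $\mathcal L$ be the set of nodes with $J\le N_u\le KJ$ whose proper ancestors $w$ all have $N_w>KJ$. Then $\E|\mathcal L|\ge n/(2KJ)$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximal subtrees with fewer than $2J$ keys are disjoint, so the squares of their sizes sum to at most $2Jn$. Applying \eqref{qA} with $A=2$ inside each of them, we get $\E\sum_{u:N_u<2J}N_u^2\le CJn$. Thus the expected number of nodes with $J\le N_u<2J$ is at most $Cn/J$. Summing over $J=1,2,4,\dots$ gives (i).

Another dyadic sum shows that the expected number of nodes with $N_w>KJ$ is at most $Cn/(KJ)$. A key that is not in a subtree rooted in $\mathcal L$ is stored either in such a node $w$, or in a subtree with fewer than $J$ keys rooted at a child of such a node. The expected number of these keys is at most $(s+bJ)Cn/(KJ)$, which is at most $n/2$ if $K$ is large. This proves (ii).
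\end{proof}

\begin{lemma}\label{Lmom}
\leavevmode
\begin{itemize}
\item[(i)] For every $p\ge1$ and all sufficiently large $A$, $\E Z_{n,k}^p\le Cx^A$.
\item[(ii)] $g_1(n)\le C\min(x,x^2)$ and $\E Z_{n,k}^2\le Cx^2$.
\item[(iii)] $|g_1(n+1)-g_1(n)|\le\E(Z_{n+1,k}-Z_{n,k})^2\le Cn_k^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Z^{(j)}\le b^j$ be the number of $k$-protected nodes at depth $j$. Lemma~\ref{Lsmall} and \eqref{qA} give
\begin{equation}\label{depth}
\E Z^{(j)}=\E\sum_{|u|=j}h_k(N_u)\le Cq_A^jx^A .
\end{equation}
Thus $\E(Z^{(j)})^p\le C(b^pq_A)^jx^A$. Take $A$ with $b^pq_A<1$ and use Minkowski's inequality.

(ii) For $x\le1$ both bounds follow from (i). The bound $g_1(n)\le Cx$ follows from Lemmas~\ref{Lsmall} and~\ref{Lsizes}(i). For $x>1$ we prove $\E Z_{n,k}^2\le K_1x^2$ by induction on $n$. Conditioning on $N_1,\dots,N_b$, we get
\[
\|Z_{n,k}\|_2\le1+(K_1q_2x^2+Cx^2)^{1/2}.
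\]
This is at most $K_1^{1/2}x$ if the constant $K_1$ is large.

(iii) The first inequality holds because the difference is an integer. Since $k\ge2$, a node can gain or lose $k$-protection only if it lies on the path of Section~\ref{SSadd}, between $1$ and $k-1$ steps above its end. Hence
\[
\E(Z_{n+1,k}-Z_{n,k})^2\le k\,\E\sum_{j<I_n}\delta(X_j),
\]
where $\delta(\ell)$ is the probability that exactly one of $R_\ell$ and $R_{\ell+1}$ is at least $k$.

Lemma~\ref{Lins} with $t=-\theta$ and a small $\eta$, and Lemma~\ref{Lsmall}, give
\[
\delta(\ell)\le\P(I_\ell<k)\le Cn_k^{-7/8}(\ell/n_k)^{-1-\theta},\qquad
\delta(\ell)\le C(\ell/n_k)^A .
\]
For $\ell\ge n_k$ we use the first bound. For $\ell<n_k$ we use their geometric mean with weights $6/7$ and $1/7$, taking $A=6\theta+13$. We obtain
\[
\delta(\ell)\le Cn_k^{-3/4}\min(\ell/n_k,\,n_k/\ell).
\]

The ratio $\E(X_1\mid X_0=\ell)/\ell$ is less than $1$ and tends to $\Lambda(2)<1$, so it is at most $1-c$. Hence $\E(\sum_jX_j\mid X_0=\ell)\le C\ell$, and the expected time that the chain spends in any interval $[J,2J)$ is bounded. Summing over dyadic intervals gives the bound $Ckn_k^{-3/4}\le Cn_k^{-1/2}$.
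\end{proof}

\subsection{The mean}\label{SSmean}

We use renewal theory, as Holmgren \cite{Holmgren} did for the total number of nodes. The following reduction will be applied to both $g_1$ and $g_2$.

Suppose that $g(0)=g(1)=0$, that $|g(n)|\le C\min(x,x^2)$, and that for some $\alpha\in[0,1)$,
\begin{equation}\label{approx}
\Bigl|g(n)-\E\sum_{|u|=j}g(B_u)\Bigr|\le C^j(1+x)^\alpha,\qquad n\ge0,\ j\ge1 .
\end{equation}
Let $\tilde g(\lambda):=\E g(\Po(\lambda))$. Since $\ell^2\le2\ell(\ell-1)$ for $\ell\ge2$, we have $|\tilde g(\lambda)|\le C(\lambda/n_k)^2$. Averaging \eqref{approx} over a Poisson number of keys gives
\begin{equation}\label{approxP}
\Bigl|\tilde g(\lambda)-\E\sum_{|u|=j}\tilde g(\lambda L_u)\Bigr|\le C^j(1+\lambda/n_k)^\alpha .
\end{equation}
The continuous function $\varphi(z):=\tilde g(zn_k)-\E\sum_i\tilde g(zn_kV_i)$ therefore satisfies
\begin{equation}\label{phibound}
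|\varphi(z)|\le C\min(z^2,z^\alpha).
\end{equation}
Iterating the definition of $\varphi$ for $j$ generations leaves a remainder $O(z^2\Lambda(2)^j)$, which tends to $0$. Hence
\begin{equation}\label{renewal}
\tilde g(zn_k)=\int\varphi(ze^{-y})\,\nu(dy).
\end{equation}

\begin{lemma}\label{Lmean}
There are numbers $\kappa_k>0$ such that $g_1(n)=(\kappa_k+o(1))x$ as $x\to\infty$, uniformly in $k$. Moreover, $\kappa_k\to\kappa\in(0,\infty)$, where $\kappa$ is given by \eqref{kappa}.
\end{lemma}

\begin{proof}
By \eqref{cut}, \eqref{NB} and Lemma~\ref{Lmom}, the function $g_1$ satisfies the conditions above with $\alpha=0$. Denote its function $\varphi$ by $\varphi_k$. We have $g_1(n)=h_k(n)+\E\sum_ig_1(N_i)$. Replacing $N_i$ by $B_i$ changes the sum by $O(n_k^{-1/2})$, so
\[
\varphi_k(z)=\E h_k\bigl(\Po(zn_k)\bigr)+O(n_k^{-1/2}).
\]
By Theorem~\ref{Text}(ii), $\varphi_k\to F$ locally uniformly on $(0,\infty)$.

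Put $\Phi_k(w):=e^{-w}\varphi_k(e^w)$. By \eqref{phibound}, $|\Phi_k(w)|\le Ce^{-|w|}$. Hence $\Phi_k$ converges to $e^{-w}F(e^w)$ in the norm $\|\Phi\|:=\sum_{i\in\mathbb Z}\sup_{[i,i+1]}|\Phi|$. By \eqref{renewal} and the key renewal theorem, as $z\to\infty$,
\[
\frac{\tilde g_1(zn_k)}z=\int\Phi_k(\log z-y)\,e^{-y}\nu(dy)\to\kappa_k:=\frac1\mu\int_0^\infty\frac{\varphi_k(r)}{r^2}\,dr .
\]
A renewal measure gives bounded mass to unit intervals, so the convolution above is at most $C\|\Phi\|$ for any $\Phi$ and $z$. Since $\Phi_k$ converges in this norm, the convergence as $z\to\infty$ is uniform in $k$, and $\kappa_k\to\kappa\in(0,\infty)$. Lemma~\ref{Lmom}(iii) gives $|g_1(n)-\tilde g_1(n)|\le Cx^{1/2}$, which proves the stated asymptotics.

Finally, for fixed $k$ choose $J$ such that $h_k(\ell)\ge1/2$ for $\ell\ge J$. Lemma~\ref{Lsizes}(ii) gives $g_1(n)\ge n/(4KJ)$ for $n\ge J$, so $\kappa_k>0$.
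\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsplit}, parts (i)--(iii)]
(i) By Lemma~\ref{Lmean}, $P_k=\kappa_k/n_k\sim\kappa/n_k$. Note also that $cx\le nP_k\le Cx$ for all $n$ and $k$.

(ii) Fix $j$ and condition on the sizes $N_u$, $|u|=j$. By Lemma~\ref{Lmean} and \eqref{cut}, the conditional mean of $\sum_{|u|=j}Z^u$ is $nP_k+o(x)$, with a deterministic error bound. By Lemma~\ref{Lmom}(ii) and \eqref{qA}, its conditional variance has expectation at most $Cq_2^jx^2$. Hence
\[
\limsup\E\bigl(Z_{n,k}/(nP_k)-1\bigr)^2\le Cq_2^j
\]
for every $j$, and (ii) follows.

(iii) The case $y=0$ follows from Lemma~\ref{Lmom}(i). Let $y>0$. Then $k\to\infty$ and $x\to x_0:=y/\kappa$.

Fix $j$. By \eqref{NB}, $N_u/n\to L_u$ in probability for $|u|=j$. In particular, all nodes at depth $j$ are present with probability tending to $1$. Given the sizes, their ranks $R^u$ are independent. By Theorem~\ref{Text}(ii), the vector $(R^u-k)_{|u|=j}$ converges in distribution to a vector $(Y^u)$ whose coordinates are independent given $\mathcal V$, with
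\[
\P(Y^u\ge i\mid\mathcal V)=F(x_0L_u\rho^{-i}),\qquad i\in\mathbb Z .
\]
When level $j$ is full, a node $w$ with $|w|\le j$ has rank $j-|w|+\min\{R^u:u\succeq w,\ |u|=j\}$. Thus $Z^{(0)}+\dots+Z^{(j)}$ converges in distribution, to a law that depends only on $j$ and $x_0$.

By \eqref{depth}, this sum differs from $Z_{n,k}$ with probability at most $Cq_2^jx^2$. Letting $j\to\infty$, we see that $Z_{n,k}$ converges in distribution. The moments converge by Lemma~\ref{Lmom}(i). For every $j$, the limit is at least $b^j$ with probability at least $\E\prod_{|u|=j}F(x_0L_u)>0$.
\end{proof}

\begin{rem}
Let $R_n^*$ be the largest rank of any node in $T_n$. Then $\P(R_n^*<k)=\P(Z_{n,k}=0)$, so part (iii) also gives the asymptotic distribution of $R_n^*$. Since $R_n^*\ge R_n$ and $\P(R_n^*\ge k)\le Cx^2$, Theorem~\ref{Text}(iii) holds for $R_n^*$ with the same centring as for $R_n$. The corresponding problem for simply generated trees was solved by Heuberger, Selkirk and Wagner \cite{HSW}.
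\end{rem}

\section{Normal limit laws for protected nodes}\label{Snormal}

We now assume (A3). If \eqref{phibound} holds with $\sigma\le\alpha<1$, then \eqref{renewal} gives
\begin{equation}\label{gap}
\tilde g(zn_k)=\frac z\mu\int_0^z\frac{\varphi(r)}{r^2}\,dr+O(z^\alpha)
=\frac z\mu\int_0^\infty\frac{\varphi(r)}{r^2}\,dr+O(z^\alpha).
\end{equation}
To return from $\tilde g$ to $g$, we use the following bounds on the total variation and Wasserstein distances, see \cite[Chapter 1]{BHJ}:
\begin{equation}\label{poisson}
d_{\mathrm{TV}}\bigl(\Bin(n,p),\Po(np)\bigr)\le p,\qquad
d_{\mathrm W}\bigl(\Bin(n,p),\Po(np)\bigr)\le Cn^{1/2}p^{3/2}.
\end{equation}

\begin{lemma}\label{Lvar}
There are $\gamma\in(0,\frac12)$ and numbers $\sigma_k^2\in[0,C]$ such that
\begin{itemize}
\item[(i)] $g_1(n)=nP_k+O(x^\gamma)$;
\item[(ii)] $g_2(n)\le Cx$ and $\E(Z_{n,k}-g_1(n))^4\le Cx^2$;
\item[(iii)] $g_2(n)=(\sigma_k^2+o(1))x$ as $x\to\infty$, uniformly in $k$.
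\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $x>1$. By \eqref{gap} with $\alpha=\sigma$, we have $\tilde g_1(n)=nP_k+O(x^\sigma)$. Lemma~\ref{Lmom}(iii) and \eqref{poisson} give
\[
|\E g_1(\Bin(n,p))-\tilde g_1(np)|\le Cx^{1/2}p^{3/2}.
\]
Use this with $p=L_u$ to compare \eqref{approx} and \eqref{approxP}. We get
\[
|g_1(n)-\tilde g_1(n)|\le Cx^{1/2}\Lambda(3/2)^j+C^j .
\]
Since $\Lambda(3/2)<1$, the choice $j=\lceil\delta\log x\rceil$ with a small $\delta>0$ proves (i).

(ii) By (i) and \eqref{cut},
\begin{equation}\label{decomp}
Z_{n,k}-g_1(n)=Y_j+O\bigl(b^j(1+x)^\gamma\bigr),\qquad
Y_j:=\sum_{|u|=j}\bigl(Z^u-g_1(N_u)\bigr),
\end{equation}
with a deterministic error bound. Given the sizes at depth $j$, the terms of $Y_j$ are independent and centred. In particular, $\E Y_j^2=\E\sum_{|u|=j}g_2(N_u)$.

Let $\alpha:=\gamma+\frac12<1$ and $K_n:=\max_{1\le\ell\le n}g_2(\ell)n_k/\ell$. For a tree with $\ell\le n$ keys, put $r(\ell):=g_2(\ell)-\E\sum_ig_2(N_i)$. If $\ell\le n_k$, then $|r(\ell)|\le C(\ell/n_k)^2$ by Lemma~\ref{Lmom}(ii). If $\ell>n_k$, then \eqref{decomp} with $j=1$ and the Cauchy--Schwarz inequality give
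\[
|r(\ell)|\le C(1+K_n^{1/2})(\ell/n_k)^\alpha .
\]
Since $g_2(\ell)=\E\sum_{u\in T_\ell}r(N_u)$, Lemma~\ref{Lsizes}(i) yields $K_n\le C(1+K_n^{1/2})$. Thus $K_n\le C$.

The fourth moment is at most $Cx^2$ for $x\le1$, by Lemma~\ref{Lmom}(i). For $x>1$ we prove the bound $K'x^2$ by induction on $n$. By \eqref{decomp} with $j=1$ and the variance bound,
\[
\|Z_{n,k}-g_1(n)\|_4\le(K'q_2x^2+Cx^2)^{1/4}+Cx^{1/2}.
\]
This is at most $(K'x^2)^{1/4}$ if the constant $K'$ is large.

(iii) By \eqref{decomp} and (ii),
\[
g_2(n)=\E\sum_{|u|=j}g_2(N_u)+O\bigl(b^{2j}(1+x)^\alpha\bigr).
\]
Lemma~\ref{Lmom}(iii) and (ii) give $|g_2(\ell+1)-g_2(\ell)|\le Cx^{1/2}$ for $\ell<n$. By \eqref{NB} we may thus replace $N_u$ by $B_u$, and $g_2$ satisfies the conditions of Section~\ref{SSmean}. Now \eqref{gap} gives $\tilde g_2(n)=\sigma_k^2x+O(x^\alpha)$, for some $\sigma_k^2\in[0,C]$.

Since $g_2(\ell)\le C\ell/n_k$, we have by \eqref{poisson}
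\begin{align*}
|\E g_2(\Bin(n,p))-\tilde g_2(np)|
&\le\frac C{n_k}\sum_\ell\ell\,\bigl|\P(\Bin(n,p)=\ell)-\P(\Po(np)=\ell)\bigr|\\
&=2Cxp\,d_{\mathrm{TV}}\bigl(\Bin(n-1,p),\Po(np)\bigr)\le4Cxp^2 .
\end{align*}
Comparing \eqref{approx} and \eqref{approxP} again, we obtain
\[
|g_2(n)-\tilde g_2(n)|\le Cx\Lambda(2)^j+C^j(1+x)^\alpha
\]
for every $j$. This proves (iii).
\end{proof}

\begin{lemma}\label{Lpos}
$\inf_{k\ge2}\sigma_k^2>0$.
\end{lemma}

\begin{proof}
Let $K$ and $\mathcal L$ be as in Lemma~\ref{Lsizes}(ii). Condition on the part of $T_n$ outside the subtrees $T^u$, $u\in\mathcal L$, and on the sizes and root ranks of these subtrees. This determines the ranks of all nodes outside the subtrees, and the subtrees remain independent. Hence, with $\omega(\ell):=\E\Var(Z_{\ell,k}\mid R_\ell)$, we have $g_2(n)\ge\E\sum_{u\in\mathcal L}\omega(N_u)$. Letting $n\to\infty$, we get for every $J\ge1$
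\begin{equation}\label{lower}
\sigma_k^2\ge\frac{n_k}{2KJ}\min_{J\le\ell\le KJ}\omega(\ell).
\end{equation}
Moreover, $\omega(\ell)\ge p/2$ if for some $r$ both events
\begin{equation}\label{two}
\{R_\ell=r,\ Z_{\ell,k}=0\}\qquad\text{and}\qquad\{R_\ell=r,\ Z_{\ell,k}\ge1\}
\end{equation}
have probability at least $p$.

\emph{Large $k$.} Take $J=\eps n_k$ and let $J\le\ell\le KJ$. By Lemma~\ref{Lmom}(ii), we can fix $\eps$ so small that $\P(Z_{\ell,k}\ge1)\le1/4$. By \eqref{easy}, there is a constant integer $K'$ such that $\P(R_\ell<k-K')\le1/4$. Since $Z_{\ell,k}=0$ implies $R_\ell<k$, the first event in \eqref{two} has probability at least $1/(2K')$ for some $r=k-d$ with $1\le d\le K'$.

The second event occurs if the first child of the root has rank $r-1$ and all the other children have rank at least $k$. Put $z=\ell/n_k$. By Theorem~\ref{Text}(ii), the probability of this is
\[
\E\Bigl[\bigl(F(zV_1\rho^{d+1})-F(zV_1\rho^d)\bigr)\prod_{i\ge2}F(zV_i)\Bigr]+o(1)
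\]
as $k\to\infty$, uniformly for $z\in[\eps,K\eps]$ and $d\le K'$. The expectation is bounded away from $0$, because $F$ is continuous, positive and strictly increasing. Thus \eqref{lower} gives $\liminf_k\sigma_k^2>0$.

\emph{Fixed $k$.} For $\ell>s+1$, the following split has positive probability: the first subtree gets $\max(s_1,1)$ keys, subtrees $3,\dots,b$ get $s_1$ keys each, and the second gets the rest. The first child is then a leaf, so $R_\ell=1$.

If this split is repeated in the second subtree until at most $s+1$ keys remain, then all ranks are at most $1$, and $Z_{\ell,k}=0$. On the other hand, if $\ell$ is large, the second child has rank at least $k$ with positive probability. So both events in \eqref{two} are possible with $r=1$. Hence $\omega(\ell)>0$ for all large $\ell$, and $\sigma_k^2>0$ by \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsplit}, part (iv)]
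Here $x\to\infty$. By Lemmas~\ref{Lvar} and~\ref{Lpos}, $g_2(n)$ is of exact order $x$, and $g_1(n)-nP_k=o(x^{1/2})$.

Fix $j$ and condition on the sizes at depth $j$. Then $Y_j$ in \eqref{decomp} is a sum of independent centred variables. By Lemma~\ref{Lvar}(iii) and \eqref{cut}, their total variance is $(1+o(1))g_2(n)$, with a deterministic error bound. By Lemma~\ref{Lvar}(ii), their absolute third moments sum to at most $Cx^{3/2}\sum_{|u|=j}(N_u/n)^{3/2}$.

The Berry--Esseen theorem and \eqref{qA} now show that the Kolmogorov distance between $Y_j/g_2(n)^{1/2}$ and $\mathcal N(0,1)$ is at most $Cq_{3/2}^j+o(1)$. The error term in \eqref{decomp} is $o(x^{1/2})$, so the same bound holds for $(Z_{n,k}-nP_k)/g_2(n)^{1/2}$. Since $j$ is arbitrary, the result follows.
\end{proof}

\section{$m$-ary search trees and other examples}\label{Sex}

Assumption (A2) holds if, for some $t_0\in(0,\infty)$, $\Lambda(-t)$ is finite for $t<t_0$ and tends to infinity as $t\uparrow t_0$. Indeed, $\Lambda(-t)^{1/t}$ then has a minimum at an interior point $\theta$ of $(0,t_0)$, and $-\theta$ solves \eqref{crit}.

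For (A3), note that $\int e^{-zy}\nu(dy)=1/(1-\Lambda(z))$ when $\operatorname{Re}z>1$. Suppose that $\Lambda$ is rational. Partial fractions show that $\nu$ is a unit mass at $0$ plus a density $\sum_\lambda p_\lambda(y)e^{\lambda y}$, where $\lambda$ runs over the roots of $\Lambda(\lambda)=1$ and the $p_\lambda$ are non-zero polynomials. The root $1$ is simple and contributes $e^y/\mu$. Hence (A3) holds exactly when all other roots have real part less than $1/2$.

\begin{proof}[Proof of Theorem~\ref{Tmary}]
For the $m$-ary search tree each $V_i$ has the distribution $\mathrm{Beta}(1,m-1)$, so (A1) holds and
\[
\Lambda(t)=\frac{m!}{(t+1)(t+2)\cdots(t+m-1)} .
\]
Thus (A2) holds with $t_0=1$, and $\rho$ and $\theta$ are as in the statement. The roots other than $1$ of $\prod_{i=1}^{m-1}(\lambda+i)=m!$ all have real part less than $1/2$ if and only if $m\le26$, see \cite{MP,FK}. Theorem~\ref{Tsplit} now gives the result.
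\end{proof}

\begin{example}
For the ternary search tree studied in \cite{HJ}, we have $\theta\approx0.682$, $\rho\approx49.5$ and $3/(2\theta)\approx2.20$.
\end{example}

\begin{example}
The $d$-dimensional quadtree has $b=2^d$, $s=s_0=1$, $s_1=0$ and $\Lambda(t)=(2/(1+t))^d$. Equation \eqref{crit} does not depend on $d$, and its roots are given by $\theta=0.6266\ldots$ and $\tau=3.311\ldots$. By Theorem~\ref{Text}, for every $d$ the height and the rank of the root have bounded variances, and
\begin{align*}
\E H_n&=\tfrac1d\bigl(4.311\ldots\log n-1.953\ldots\log\log n\bigr)+O(1),\\
\E R_n&=\tfrac1d\bigl(0.373\ldots\log n+0.893\ldots\log\log n\bigr)+O(1).
\end{align*}
For $d=1$ the first formula is Reed's theorem \cite{Reed}. The roots of $\Lambda(\lambda)=1$ are $2e^{2\pi ij/d}-1$, so (A3) holds exactly for $d\le8$.
\end{example}

\begin{example}
The median-of-$(2\ell+1)$ search tree, $\ell\ge1$, has $b=2$, $s=2\ell$, $s_0=1$, $s_1=\ell$ and $V_1\sim\mathrm{Beta}(\ell+1,\ell+1)$. Here (A1) and (A2) hold for all $\ell$. By the location of the roots found by Chern and Hwang \cite{CH}, (A3) holds for $\ell\le58$.
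\end{example}

\begin{rem}
For $m\ge27$, Theorem~\ref{Text} and parts (i)--(iii) of Theorem~\ref{Tmary} apply, but (A3) fails, and we make no claim about the fluctuations of $Z_{n,k}$ when $nP_k\to\infty$. The constants $c_H$, $c_R$, $c_G$ and $\kappa$ are defined by limits, and we know no closed form for them.
\end{rem}

\end{document}
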